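\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\DGal}{DGal}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\Large\bf Real Picard-Vessiot extensions\\[4pt] from the Tarski-Seidenberg theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Crespo, Hajto and Sowa showed that every homogeneous linear differential equation over a real differential field with real closed constants has a real Picard-Vessiot extension. We give a short proof, based on Taylor series and the Tarski-Seidenberg theorem. The main observation is that the values of a first integral of a linear system form finitely many intervals whose endpoints are constants. The same observation yields the known uniqueness theorem over an ordered base field.
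\end{abstract}

\tableofcontents

\section{Introduction}

A Picard-Vessiot extension is obtained by adjoining to a differential field $K$ a full set of solutions of a linear differential equation without enlarging the field of constants. Kolchin \cite{kol} proved that this can be done when the constants are algebraically closed, and Seidenberg \cite{sei} showed that it may be impossible when the field of constants is $\R$. Seidenberg's base field cannot be ordered. For a real field $K$ with real closed constants, a special case was treated by Sowa \cite{sow}, and the existence of a real Picard-Vessiot extension for every equation is the main theorem of Crespo, Hajto and Sowa \cite{CHS}. The purpose of this paper is to give an elementary proof of that theorem.

The argument in \cite{CHS} rests on Kolchin's theory of constrained extensions and on a theorem of Singer about ordered differential fields. Gillet, Gorchinskiy and Ovchinnikov \cite{GGO} construct a Picard-Vessiot extension by Tannakian methods, but it need not be real. Crespo, Hajto and van der Put \cite{CHP} obtain a real one, together with a uniqueness theorem, from Deligne's work on Tannakian categories and a comparison theorem of Serre for the Galois cohomology of linear algebraic groups. Kamensky and Pillay \cite{KP} use interpretations, a definable Galois groupoid and a finiteness property of Galois cohomology. These last two papers also cover $p$-adic fields, which we do not consider.

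Our existence proof uses no differentially closed fields, algebraic groups or cohomology, and it does not assume the Picard-Vessiot theory over algebraically closed constants. Suppose that $K$ is real closed. We divide the ring generated by a generic fundamental matrix by a differential ideal that is maximal among those having a zero in $K$. A constant $c$ of the fraction field belongs to $K$ as soon as it takes a constant value at one $K$-point. Now the values of $c$ form a finite union of points and intervals, and this set is preserved by the formal flow $\exp(t\partial)$. Being increasing, the flow fixes each endpoint. So the endpoints are constants, and a constant value exists. Proposition \ref{key}, Theorem \ref{closed} and Corollary \ref{main} contain the complete argument.

Several ingredients are borrowed. Dividing by a maximal differential ideal is the textbook construction \cite[Section 1.3]{PS}. The passage to a real closed base field, and the use of rational points to detect reality, appear in \cite{CHP}. Taylor morphisms are classical, and the preprint \cite{pre} already applies one to this problem, in order to embed the base field in a power series ring. Our way of moving points by the flow is a variant of the twisted Taylor morphism of Le\'on S\'anchez and Tressl \cite{LT}. It is also related to the translation by a solution with which constructible sets are brought down to the constants in \cite[Section 2]{KP}. What is new, as far as we know, is the endpoint argument of Proposition \ref{key} and the direct deduction of the theorem from it.

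The paper \cite{CHS} also contains a Galois correspondence. For completeness we derive it in Section \ref{galois}, by descent from the classical one as in \cite{CHS}. No novelty is claimed for that section.

All fields have characteristic zero, and rings are commutative with unit. Differential rings carry one derivation, written $\partial f$ or $f'$, and $C_K$ is the field of constants of $K$. Our general references are \cite{BCR} for real fields and \cite{CH}, \cite{PS} for differential algebra.

\section{Preliminaries}

Let $\cL(Y)=0$ be a monic homogeneous linear differential equation of order $n$ over a differential field $K$, and let $A$ be its companion matrix. A \emph{fundamental matrix} is an invertible $n\times n$ matrix $W$ with $W'=AW$. Over a differential field, these are exactly the wronskian matrices of the fundamental systems of solutions of $\cL(Y)=0$.

\begin{definition}
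A differential field $L\supset K$ is a \emph{Picard-Vessiot extension} for $\cL$ if it is generated over $K$ by the entries of a fundamental matrix and $C_L=C_K$.
\end{definition}

A field is \emph{real} if it admits an ordering, and \emph{real closed} if, in addition, no proper algebraic extension of it is real. In a real closed field the positive elements are the nonzero squares. Its ordering is therefore unique and its automorphisms are increasing. An ordered field has a real closure, unique up to isomorphism over that field \cite[Section 1.3]{BCR}. In particular, an increasing automorphism of an ordered field extends to the real closure. If $K$ is ordered, we order $K((t))$ by the sign of the lowest nonzero coefficient.

For a $K$-algebra $B$ and a field $F\supset K$, an \emph{$F$-point} of $B$ is a $K$-algebra morphism $B\to F$. Points are \emph{not} required to commute with derivations. We use the Tarski-Seidenberg theorem in the following form.

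\begin{theorem}[Tarski-Seidenberg]\label{TS}
Let $K$ be a real closed field, $B$ a finitely generated $K$-algebra and $c\in B$. For each real closed field $F\supset K$, put
$$T_F=\{x(c): x \text{ is an $F$-point of } B\}.$$
There are $a_1<\dots<a_r$ in $K$, with $r\geq 0$, such that $T_F$ is the union of some of the pieces
$$(-\infty,a_1),\ \{a_1\},\ (a_1,a_2),\ \dots,\ \{a_r\},\ (a_r,+\infty)$$
of $F$, and the choice of pieces does not depend on $F$. In particular, if $B$ has an $F$-point, then it has a $K$-point.
\end{theorem}

This is quantifier elimination \cite[Sections 1.4 and 5.2]{BCR} with one free variable. The condition $u\in T_F$ says that a finite polynomial system with parameter $u$ has a solution in $F$. It is thus equivalent, for all $F$ at once, to a Boolean combination of sign conditions on finitely many nonzero polynomials in $K[u]$. The $a_j$ are the roots of these polynomials in $K$.

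\section{Existence of real Picard-Vessiot extensions}

Let $B$ be a differential algebra over a differential field $K$. We let $\partial$ act on $B[[t]]$ coefficientwise and define
$$\sigma=\exp(t\partial):B[[t]]\to B[[t]],\qquad \sigma(f)=\sum_{k\geq 0}f^{(k)}\frac{t^k}{k!}.$$
By the Leibniz rule, $\sigma$ is a ring automorphism, with inverse $\exp(-t\partial)$. It preserves the lowest term of every series, and it fixes an element of $B$ if and only if that element is a constant.

\begin{definition}
A differential $K$-algebra is \emph{linear} if it is generated, as a $K$-algebra, by the entries of a finite column vector $b$ such that $b'=Mb$ for some square matrix $M$ over $K$.
\end{definition}

\begin{proposition}\label{key}
Let $K$ be a real closed differential field, $B$ a linear differential $K$-algebra having a $K$-point, and $c\in B$ a constant. Then $B$ has a $K$-point $y$ with $y(c)\in C_K$.
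\end{proposition}

\begin{proof}
Let $\Omega$ be the real closure of $K((t))$. The automorphism $\sigma$ of $K[[t]]$ preserves lowest terms. Hence it extends to an increasing automorphism of $K((t))$, and then of $\Omega$, which we still call $\sigma$. With the notation of Theorem \ref{TS}, we first show that
\begin{equation}\label{inv}
\sigma(T_\Omega)=T_\Omega.
\end{equation}

Let $D$ be the subring of $B[[t]]$ generated by $B$ and $K[[t]]$. Comparing coefficients shows that a $K$-basis of $B$ is linearly independent over $K[[t]]$, so $D=B\otimes_K K[[t]]$. From $b'=Mb$ we get by induction $b^{(k)}=M_kb$, for matrices $M_k$ over $K$. Thus
$$\sigma^{\pm1}(b)=\Big(\sum_{k\geq 0}M_k\frac{(\pm t)^k}{k!}\Big)\,b$$
has its entries in $D$, and $\sigma$ restricts to an automorphism of $D$.

An $\Omega$-point $x$ of $B$ extends to a $K[[t]]$-algebra morphism $x:D\to\Omega$. The ring morphisms $\sigma\circ x\circ\sigma^{-1}$ and $\sigma^{-1}\circ x\circ\sigma$ from $D$ to $\Omega$ are the identity on $K[[t]]$, so they restrict to $\Omega$-points of $B$. Since $\sigma(c)=c$, their values at $c$ are $\sigma(x(c))$ and $\sigma^{-1}(x(c))$. This proves (\ref{inv}).

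Take $a_1<\dots<a_r$ in $K$ as in Theorem \ref{TS}. After discarding superfluous ones, we may assume that they are exactly the boundary points of $T_\Omega$ in the ordered set $\Omega$. By (\ref{inv}), the increasing bijection $\sigma$ permutes these finitely many points, so it fixes each of them. Hence $a_j\in C_K$ for all $j$. Every piece in Theorem \ref{TS} now contains an element of $C_K$, namely one of $a_1-1$, $a_j$, $(a_j+a_{j+1})/2$, $a_r+1$, or $0$ if $r=0$. As $T_K$ is a nonempty union of pieces, it meets $C_K$.
\end{proof}

\begin{theorem}\label{closed}
Over a real closed differential field $K$, every equation $\cL(Y)=0$ has a real Picard-Vessiot extension.
\end{theorem}

\begin{proof}
Let $X$ be an $n\times n$ matrix of indeterminates. Extend the derivation of $K$ to $R=K[X,1/\det X]$ by $X'=AX$. Since $(1/\det X)'=-\tr(A)/\det X$, the algebra $R$ is linear. Sending $X$ to the identity matrix gives a $K$-point of $R$. As $R$ is noetherian, we can choose a differential ideal $P$ which is maximal subject to the condition that $S=R/P$ has a $K$-point.

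For any $K$-point $x$ of $S$, consider the ring morphism
$$\tau_x:S\to K[[t]],\qquad \tau_x(f)=\sum_{k\geq0}x(f^{(k)})\frac{t^k}{k!}.$$
Its kernel is a differential ideal on which $x$ vanishes. By the maximality of $P$,
\begin{equation}\label{inj}
\tau_x \text{ is injective for every $K$-point $x$ of } S.
\end{equation}
So $S$ is a domain, and its fraction field $L$ is real, being isomorphic to a subfield of $K((t))$. The image of $X$ is a fundamental matrix whose entries generate $L$ over $K$.

It remains to show that every $c\in C_L$ lies in $C_K$. The algebra $B=S[c]\subset L$ is linear, because $c'=0$. Its inclusion in a real closure of $L$ is a point, so it has a $K$-point by Theorem \ref{TS}. Proposition \ref{key} then gives a $K$-point $y$ of $B$ with $a=y(c)\in C_K$. Write $c=f/g$ with $f,g\in S$ and $g\neq0$, and put
$$h=f-ag=(c-a)g\in S.$$
As $c-a$ is a constant, $h^{(k)}=(c-a)g^{(k)}$, and hence $y(h^{(k)})=0$ for all $k\geq0$. Applying (\ref{inj}) to the restriction of $y$ to $S$, we get $h=0$. Therefore $c=a\in C_K$.
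\end{proof}

The theorem of Crespo, Hajto and Sowa follows, and the ordering of the base field can be prescribed.

\begin{corollary}\label{main}
Suppose that the differential field $K$ is real and that $C_K$ is real closed. Then every homogeneous linear differential equation over $K$ has a real Picard-Vessiot extension $L$. Given an ordering of $K$, one can choose $L$ so that this ordering extends to it.
\end{corollary}

\begin{proof}
Fix an ordering of $K$, with real closure $\widetilde K$. The derivation extends uniquely to the algebraic extension $\widetilde K$. Let $u\in C_{\widetilde K}$, and let $u^m+\sum_{j<m}p_ju^j=0$ be its minimal equation over $K$. Differentiating gives $\sum_{j<m}p_j'u^j=0$, so all $p_j$ lie in $C_K$. Thus $C_{\widetilde K}$ is a real algebraic extension of $C_K$, and $C_{\widetilde K}=C_K$.

Theorem \ref{closed} gives a real Picard-Vessiot extension $\widetilde K(W)$ of $\widetilde K$, where $W$ is a fundamental matrix. Its differential subfield $L=K(W)$ has field of constants $C_K$, so $L|K$ is Picard-Vessiot. Any ordering of $\widetilde K(W)$ induces the unique ordering of $\widetilde K$. Its restriction to $L$ therefore extends the given ordering of $K$.
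\end{proof}

\begin{remark}
Proposition \ref{key} also gives the uniqueness statement asked for in \cite{CHS} and proved in \cite{CHP}: \emph{for $K$ as in Corollary \ref{main}, two ordered Picard-Vessiot extensions $L_1=K(W_1)$ and $L_2=K(W_2)$ for $\cL$ which induce the same ordering on $K$ are isomorphic as differential fields over $K$.}

Here we use one classical fact. In a Picard-Vessiot extension with algebraically closed constants, the algebra generated by a fundamental matrix and the inverse of its determinant has no nonzero proper differential ideal \cite[Proposition 1.22]{PS}. Put $S_j=K[W_j,1/\det W_j]$. The fact applies to $S_j[i]\subset L_j(i)$, where $i^2=-1$, so $S_j$ has no such ideal either.

The real closure $\widetilde K$ of $K$ embeds over $K$ in that of $L_j$. By Theorem \ref{TS}, each $\widetilde K\otimes_KS_j$ has a $\widetilde K$-point, and hence so does the linear $\widetilde K$-algebra $B=\widetilde K\otimes_KS_1\otimes_KS_2$. The entries of $W_1^{-1}W_2$ are constants of $B$. Apply Proposition \ref{key} to one entry $c$ and replace $B$ by $B/(c-y(c))$, which is again linear and has a $\widetilde K$-point. After $n^2$ such steps we have a nonzero differential $K$-algebra in which $W_2=W_1Z$ with $Z\in\GL(n,C_K)$. Both $S_1$ and $S_2$ inject into it, and their images coincide. Passing to fraction fields gives $L_1\simeq L_2$.
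\end{remark}

\begin{example}
Let $K$ be the real closure of $\R(s)$, where $s'=1$ and $s$ is larger than every real number. The equation $Y''+Y=0$ gives the linear algebra $B=K[u,v]$ with $u'=v$ and $v'=-u$. For the constant $c=u^2+v^2$ we have $T_K=[0,+\infty)$. The value $c=1$ leads to the solution $(\sin s,\cos s)$. The value $c=-1$, which is not taken at a $K$-point, leads to $(i\sin s,i\cos s)$ and to a field which is not real.
\end{example}

\begin{example}
Linearity is essential in Proposition \ref{key}. Over the same field $K$, let $B=K[u,1/u]$ with $u'=-1/(2u)$, an equation used for a related purpose in \cite{LT2}. Then $c=s+u^2$ is a constant, but $T_K=(s,+\infty)$ does not meet $C_K=\R$.
\end{example}

\section{Galois correspondence}\label{galois}

Throughout this section $L=K(W)$ is a real Picard-Vessiot extension of $K$, with fundamental matrix $W$, and $C=C_K$ is real closed.

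\subsection{Galois group}

The extension $L(i)|K(i)$ is Picard-Vessiot, and its field of constants $C(i)$ is algebraically closed. Let $G$ be its group of differential automorphisms. Restriction to $L$ identifies $G$ with the set of differential $K$-morphisms $L\to L(i)$, which is the group $\DGal(L|K)$ of \cite{CHS}.

The classical theory (\cite[Chapter 6]{CH}, \cite[Section 1.4]{PS}) says the following. The rule $g(W)=W[g]$ embeds $G$ as a Zariski closed subgroup of $\GL(n,C(i))$. The map $H\mapsto L(i)^H$ is a bijection from the closed subgroups of $G$ to the intermediate differential fields of $L(i)|K(i)$, and its inverse sends a field to the subgroup fixing it pointwise. The field $L(i)^H$ is Picard-Vessiot over $K(i)$ exactly when $H$ is normal, and restriction then identifies its group with $G/H$.

Let $\kappa$ be the conjugation of $L(i)$ over $L$. Since $\kappa$ fixes $W$, the matrix $[\kappa g\kappa]$ is the conjugate of $[g]$. A closed set is defined over $C$ if and only if it is stable under conjugation, as one sees by separating its equations into real and imaginary parts. So $G$ is defined over $C$, and a closed subgroup $H$ is defined over $C$ if and only if $\kappa H\kappa=H$.

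\subsection{Fundamental theorem}

For a subgroup $H$ of $G$, write $L^H=L\cap L(i)^H$.

\begin{theorem}[\cite{CHS}]
The maps $H\mapsto L^H$ and $E\mapsto\DGal(L|E)$ are inverse, inclusion reversing bijections between the closed subgroups of $G$ defined over $C$ and the intermediate differential fields of $L|K$. The field $E=L^H$ is Picard-Vessiot over $K$ exactly when $H$ is normal in $G$, and then restriction gives $G/H\simeq\DGal(E|K)$.
\end{theorem}

\begin{proof}
A $\kappa$-stable field between $K(i)$ and $L(i)$ contains the real and imaginary parts of its elements. Hence $E\mapsto E(i)$ is a bijection from the intermediate differential fields of $L|K$ to the $\kappa$-stable ones of $L(i)|K(i)$, with inverse given by intersection with $L$. Since $\kappa(L(i)^H)=L(i)^{\kappa H\kappa}$, the classical correspondence matches these fields with the subgroups defined over $C$. This proves the first assertion.

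If $E|K$ is Picard-Vessiot, so is $E(i)|K(i)$. Then $H$ is normal and $G/H\simeq\DGal(E|K)$. Conversely, let $H$ be normal. Then $E(i)$ is differentially generated over $K(i)$ by the full solution space $V$ of a linear equation over $K(i)$. The $C(i)$-space $V+\kappa V\subset E(i)$ is stable under $G$ and under $\kappa$, so it has a basis $v_1,\dots,v_m$ in $E$. The coefficients of the quotient of wronskians
$$\Wr(v_1,\dots,v_m,Y)/\Wr(v_1,\dots,v_m)$$
lie in $L^G=K$. Thus $E_0=K\langle v_1,\dots,v_m\rangle$ is Picard-Vessiot over $K$. Finally $E_0(i)=E(i)$, so $E_0=E$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{CH} T. Crespo, Z. Hajto, \emph{Algebraic Groups and Differential Galois Theory}, Graduate Studies in Mathematics 122, Amer. Math. Soc., 2011.

\bibitem{CHP} T. Crespo, Z. Hajto, M. van der Put, Real and $p$-adic Picard-Vessiot fields, Math. Ann. 365 (2016), 93--103; arXiv:1307.2388.

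\bibitem{pre} T. Crespo, Z. Hajto, E. Sowa, Picard-Vessiot theory for real fields, IM PAN Preprint 732, 2011.

\bibitem{CHS} T. Crespo, Z. Hajto, E. Sowa, Real Picard-Vessiot theory, arXiv:1207.1890.

\bibitem{GGO} H. Gillet, S. Gorchinskiy, A. Ovchinnikov, Parameterized Picard-Vessiot extensions and Atiyah extensions, Adv. Math. 238 (2013), 322--411.

\bibitem{KP} M. Kamensky, A. Pillay, Interpretations and differential Galois extensions, Int. Math. Res. Not. (2016); arXiv:1409.5915.

\bibitem{kol} E. R. Kolchin, Existence theorems connected with the Picard-Vessiot theory of homogeneous linear ordinary differential equations, Bull. Amer. Math. Soc. 54 (1948), 927--932.

\bibitem{LT} O. Le\'on S\'anchez, M. Tressl, Differentially large fields, Algebra Number Theory 18 (2024); arXiv:2005.00888.

\bibitem{LT2} O. Le\'on S\'anchez, M. Tressl, On ordinary differentially large fields, arXiv:2307.12977.

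\bibitem{PS} M. van der Put, M. F. Singer, \emph{Galois Theory of Linear Differential Equations}, Springer, 2003.

\bibitem{sei} A. Seidenberg, Contribution to the Picard-Vessiot theory of homogeneous linear differential equations, Amer. J. Math. 78 (1956), 808--818.

\bibitem{sow} E. Sowa, Picard-Vessiot extensions for real fields, Proc. Amer. Math. Soc. 139 (2011), 2407--2413.

\end{thebibliography}

\end{document}
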